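\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\N}{\mathrm{norm}}
\newcommand{\lcm}{\mathrm{lcm}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{coro}{Corollary}

\begin{document}

\begin{center}
{\Large\bf Planar coincidence indices for arbitrary class number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The coincidence problem for planar modules with $N$-fold symmetry has a known closed solution for the 29 symmetries of class number one. We remove this restriction. For every $N$ and every module, we give the generating functions of coincidence rotations and reflections and determine the asymptotic size of the set of coincidence indices. A proportion $2^{-\rho}$ of the products of basic indices occurs, where $\rho$ is computed from Legendre symbols alone. The numbers that meet the corresponding genus condition but are not indices are counted asymptotically; for rotations they are absent for exactly 31 symmetries. Multiple coincidences are also treated for all $N$.
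\end{abstract}

\section{Introduction}

When two grains of a crystal or quasicrystal meet, a fraction of their sites may coincide. The shared sites are described by the intersection of a module with a rotated or reflected copy, the coincidence site module (CSM). Its index is the coincidence index. One wants to know which integers occur as indices, and how many CSMs belong to each.

Pleasants, Baake and Roth \cite{PBR} answered both questions for planar $N$-fold symmetry whenever the associated cyclotomic field has class number one, which happens for 29 fields. The indices are then all the products of certain prime powers, the \emph{basic indices}, and the generating function is essentially a quotient of two Dedekind zeta functions. For other fields, they found the structure of the coincidence group and a procedure for computing indices, but gave the set of indices and the generating function only for $N=46$. The extension to multiple coincidences by Baake and Grimm \cite{BG} and the account in the review \cite{BZ} also assume class number one. The average number of coincidence rotations is known in general, by the work of Akhtari, Vaaler and Widmer on CM fields \cite{AVW}, but this does not tell us which indices occur.

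Here we treat all $N$. The generating functions (Theorem~\ref{series}) need only a short argument. The main results concern the indices themselves. Theorem~\ref{typical} shows that the class number one formula for the number of CSMs survives for almost all indices, once it is corrected by a constant factor and an explicit number of parity conditions. Theorem~\ref{exceptions} gives an asymptotic formula for the numbers that pass the parity conditions and still fail to be indices. Theorem~\ref{multiple} covers multiple coincidences.

Several of the ideas have classical models. Bernays \cite{Ber} showed that almost all integers represented by a genus of binary quadratic forms are represented by each of its classes, and Odoni \cite{Odo} counted norms of algebraic integers. The link between class groups and the Hasse norm principle belongs to the theory of central extensions of Scholz and Fr\"ohlich \cite{Fro}. Sorting prime factors by ideal class is the method of quantitative factorization theory \cite{GHK}, and norms are related to weighted zero sums in \cite{BMOS}.

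Section~2 uses two small cases to show the two ways in which a number can fail to be an index. Section~3 derives the generating functions, and Section~4 deals with the set of indices. Examples follow in Section~5, and multiple coincidences in Section~6. After some concluding remarks, an appendix proves two facts used in Section~4.

\section{Two small cases: a warm-up}

Write $N=\lcm(2,n)$ with $n\not\equiv2\pmod4$. For $n=23$ and $n=39$, the rotation indices are the norms of those principal ideals of the $n$th cyclotomic field that are coprime to their complex conjugates \cite[Sec.~6]{PBR}.

For $n=39$, the class group has order 2, so the Galois group acts trivially on it. Ideals of equal norm therefore have the same class. This gives a homomorphism from the products of basic indices onto a group of order 2, and the indices form its kernel. Such a parity condition stays in force however many prime factors a number has.

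For $n=23$, the class group is $\{0,\pm g\}$ and complex conjugation changes the sign. Now there is a choice of class at each non-principal prime. Any two or more non-zero classes can be given signs that make their sum zero, so a number can fail only if nearly all its prime factors come from principal ideals. These rare failures still affect the algebraic structure. The basic indices $u=2^{11}$ and $v=3^{11}$ each belong to a single conjugate pair of primes, with classes $\pm g$. Hence $uv$ and $u^2v$ are indices, but their product is not, because $\pm3g\pm2g\ne0$. The indices do not form a semigroup.

In general, both effects are present, and we shall separate them.

\section{More generality: generating functions for all modules}

From now on, $n\ge3$ and $n\not\equiv2\pmod4$. Let $\xi$ be a primitive $n$th root of unity, $K=\QQ(\xi)$, $L=\QQ(\xi+\xi^{-1})$, $\OO=\ZZ[\xi]$ and $\phi=\phi(n)$. Up to similarity, the $n$-modules are the non-zero ideals $\fc$ of $\OO$. Constants in asymptotic statements may depend on $n$.

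\subsubsection*{The relevant class group}

Let $H$ be the class group of $K$, and $H^+$ the image in $H$ of the class group of $L$. We use the additively written group
\[
 G=H/H^+ ,
\]
and denote the class of $\fb$ in $G$ by $[\fb]$. The class group of $L$ injects into $H$ \cite[Thm.~4.14]{W}, so $|G|$ is the relative class number $h^-$. Since $\fb\bar\fb$ comes from $L$, we have $[\bar\fb]=-[\fb]$.

No finite prime ramifies in $K/L$ unless $n$ is a power of a prime $p$. In that case the only one is the principal prime $(1-\xi)$, of norm $p$ \cite[Prop.~2.15]{W}. Put $E(s)=(1+p^{-s})^{-1}$ in that case, and $E(s)=1$ otherwise.

\begin{prop}\label{H2}
For a fractional ideal $\fb$, the quotient $\fb/\bar\fb$ has a generator of modulus $1$ if and only if $[\fb]=0$.
\end{prop}

Indeed, by Hilbert's Theorem 90, the numbers of modulus 1 in $K$ are the quotients $\beta/\bar\beta$. So the condition says that $\beta^{-1}\fb$ is invariant under conjugation for some $\beta$. An invariant ideal is an ideal extended from $L$, multiplied by a power of the ramified prime if there is one. As that prime is principal, the assertion follows. In particular, the subgroup called $H_2$ in \cite{PBR} is $H^+$.

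\subsubsection*{Rotations and reflections}

Call an integral ideal $\fa$ \emph{primitive} if it is coprime to $\bar\fa$. Every fractional ideal $\fb$ with $\fb\bar\fb=\OO$ is uniquely of the form $\fa/\bar\fa$ with $\fa$ primitive, and then $\OO\cap\fb=\fa$.

A map $z\mapsto\gamma z$ or $z\mapsto\gamma\bar z$ with $|\gamma|=1$ is a coincidence isometry of $\fc$ precisely when $\gamma\in K$. For a rotation, write $(\gamma)=\fa/\bar\fa$. For a reflection, write $\gamma\bar\fc/\fc=\fa/\bar\fa$. In both cases the CSM is $\fc\fa$, of index $\N(\fa)$. By Proposition~\ref{H2}, a primitive ideal $\fa$ arises from a rotation if and only if $[\fa]=0$, and from a reflection if and only if $[\fa]=-[\fc]$. It determines $\gamma$ up to a unit of modulus 1, that is, up to one of the $N$ roots of unity in $K$.

For $C\in G$, let $f_C(m)$ be the number of primitive ideals of norm $m$ and class $C$. Conjugation shows that $f_C=f_{-C}$.

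Every non-zero ideal of $\OO$ is uniquely the product of a primitive ideal, an integral ideal extended from $L$, and, if $n$ is a prime power, a factor $\OO$ or $(1-\xi)$. The last two factors have class 0. Their norms contribute $\zeta_L(2s)$ and $E(s)^{-1}$ to a Dirichlet series. We have proved:

\begin{theorem}\label{series}
Let $\fc$ be any $n$-module. It has $f_0(m)$ CSMs of index $m$ arising from rotations and $f_{[\fc]}(m)$ arising from reflections. Each arises from exactly $N$ isometries of the given kind. For every $C\in G$,
\begin{equation}\label{gen}
 \sum_{m\ge1}\frac{f_C(m)}{m^s}=\frac{E(s)}{\zeta_L(2s)}
 \sum_{\fb\subseteq\OO,\ [\fb]=C}\N(\fb)^{-s}.
\end{equation}
\end{theorem}

Partial zeta functions all have the same residue at 1. The average of $f_C$ is thus $E(1)\,\mathrm{res}_{s=1}\zeta_K(s)/(h^-\zeta_L(2))$ for each $C$; for rotations, the average is known from \cite{AVW}.

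The sum $F=\sum_Cf_C$ is multiplicative and has generating function $E(s)\zeta_K(s)/\zeta_L(2s)$. So $F$ is the function given by the class number one formula of \cite[Thm.~3]{PBR}.

\section{Which numbers are coincidence indices?}

The basic indices are the norms of the prime ideals $\fp\ne\bar\fp$. Let $\cB$ be the set of their products, including 1. This is also the set of $m$ with $F(m)>0$. Put
\[
 \cS_C=\{m\mid f_C(m)>0\},\qquad
 \cC(m)=\{[\fa]\mid \fa\text{ primitive},\ \N(\fa)=m\}.
\]
Thus $\cS_0$ is the set of rotation indices of every module, $\cS_{[\fc]}$ is the set of reflection indices of $\fc$, and $m\in\cS_C$ means $C\in\cC(m)$. We write $\cB(X)$ and $\cS_C(X)$ for the numbers of elements up to $X$.

The set $\cC(m)$ is stable under $\Gamma=\mathrm{Gal}(K/\QQ)=(\ZZ/n\ZZ)^\times$. For coprime $m,m'$, we have $\cC(mm')=\cC(m)+\cC(m')$.

\subsubsection*{The genus of an index}

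Let $I$ be the ideal of $\ZZ[\Gamma]$ spanned by the elements $\sigma-1$. The quotient of two ideals of equal norm is a product of factors $\sigma\fp/\fp$. For $m\in\cB$, the set $\cC(m)$ therefore lies in a single coset
\[
 \chi(m)\in G/IG,
\]
which we call the \emph{genus} of $m$. The map $\chi$ takes products to sums. A necessary condition for $m\in\cS_C$ is $\chi(m)=C+IG$.

The number of genera can be found without knowing the class group. Consider the $\FF_2$-vector space $V=\Gamma/\Gamma^2$. If $p^a$ exactly divides $n$, with $a\ge1$, let $V_p\subseteq V$ be spanned by the factor $(\ZZ/p^a\ZZ)^\times$ of $\Gamma$ and by the element that is $1$ modulo $p^a$ and $p$ modulo $n/p^a$. Define
\begin{equation}\label{rho}
 \rho=\rho(n)=\dim\Bigl(\Lambda^2V\Big/\sum_{p\mid n}\Lambda^2V_p\Bigr).
\end{equation}

\begin{fact}\label{genus}
$G/IG\simeq(\ZZ/2\ZZ)^{\rho}$.
\end{fact}

This is proved in the appendix. If $n$ is odd with prime divisors $p_1,\dots,p_\omega$, formula (\ref{rho}) says that $G/IG$ is isomorphic to the $\FF_2$-space with generators $e_{ij}=e_{ji}$, for $i\neq j$, and relations
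\begin{equation}\label{rel}
 \sum_{j\,:\,(p_i/p_j)=-1}e_{ij}=0\qquad(1\le i\le\omega),
\end{equation}
where $(p_i/p_j)$ is the Legendre symbol.

For any $n$ with $\omega$ prime divisors, counting dimensions gives $\rho\ge\omega(\omega-3)/2$. Here one uses $\dim V=\omega$ and $\dim V_p\le2$, except that $\dim V=\omega+1$ and $\dim V_2\le3$ when $8\mid n$. For prime powers, $V_p=V$ and $\rho=0$.

\subsubsection*{Sorting primes by class}

Call a rational prime \emph{regular} if it is $\equiv1\pmod n$. A regular prime has $\phi$ prime ideal factors, all primitive, and $\cC(p)$ is a single $\Gamma$-orbit. We need three standard results.

\begin{itemize}
\item[(A1)] For each orbit $\Omega\subseteq G$ and each $A>0$, the sum of $\log p$ over regular $p\le x$ with $\cC(p)=\Omega$ is $|\Omega|x/(\phi h^-)+O(x(\log x)^{-A})$. This follows from the prime ideal theorem for ideal classes \cite[Ch.~7]{Nar}.
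\item[(A2)] If $w$ is multiplicative and $0\le w\le1$, then
\[
 \sum_{m\le X}w(m)\ll\frac X{\log X}\exp\sum_{p\le X}\frac{w(p)}p ,
\]
with an absolute implied constant \cite[Ch.~III.3]{Ten}.
\item[(A3)] Let $w$ be multiplicative with $|w|\le1$, and suppose that $\sum_{p\le x}w(p)\log p=\alpha x+O(x(\log x)^{-A})$ for all $A$, where $\alpha\geq0$. Then $\sum_{m\le X}w(m)=(c+o(1))X(\log X)^{\alpha-1}$ for a constant $c$, which is positive if $w\ge0$ and $\alpha>0$. This is the Selberg--Delange theorem in the form of \cite[Thm.~1]{GK}.
\end{itemize}

For $m\in\cB$, write $m=m_0m_1$, where $m_1$ is the product of the regular primes that divide $m$ exactly once. A prime dividing $m_0$ exactly once is itself a basic index and is not regular, so it divides $n$. Consequently $\sum m_0^{-3/4}$, taken over all possible $m_0$, converges.

For a $\Gamma$-stable set $U\subseteq G$, we say that a regular prime $p$ lies \emph{in} $U$ if $\cC(p)\subseteq U$, and \emph{outside} $U$ otherwise. If $M$ is a $\Gamma$-submodule of $G$, a regular prime in $M$ has a well-defined class in $M/IM$.

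\begin{fact}\label{count}
Let $U\subseteq G$ be $\Gamma$-stable, $\alpha=|U|/(\phi h^-)$ and $j\ge0$.

{\rm(a)} The number of $m\le X$ in $\cB$ for which $m_1$ has at most $j$ primes outside $U$ is $O\bigl(X(\log X)^{\alpha-1}(\log\log X)^j\bigr)$.

{\rm(b)} Let $U=M$ be a submodule. Fix $y\in M/IM$, orbits $\Omega_1,\dots,\Omega_j$ outside $M$, and $m_0\geq1$. Consider the squarefree integers coprime to $m_0$ that consist of $j$ regular primes with these orbits, together with regular primes in $M$ whose classes add up to $y$. Their number up to $X$ is asymptotic to $cX(\log X)^{\alpha-1}(\log\log X)^j$, for some $c>0$.
\end{fact}

The proof is again in the appendix.

\subsubsection*{The number of CSMs with a typical index}

Apply (A3) to the indicator function of $\cB$. This gives
\begin{equation}\label{B}
 \cB(X)\sim c_nX(\log X)^{1/\phi-1},\qquad c_n>0 .
\end{equation}
If we twist the indicator function by a non-trivial character of $G/IG$, then (A1) gives $\alpha=0$, and the sum is $o(\cB(X))$. Hence each genus contains asymptotically a proportion $2^{-\rho}$ of $\cB$.

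For a character $\psi$ of $G$, let $\lambda_\psi(m)$ be the sum of $\psi([\fa])$ over the primitive ideals of norm $m$. This function is multiplicative, and
\[
 f_C(m)=\frac1{h^-}\sum_\psi\overline{\psi(C)}\,\lambda_\psi(m).
\]
If $\chi(m)=C+IG$, each of the $2^\rho$ characters that are trivial on $IG$ contributes $F(m)$ to the sum.

For any other $\psi$, put $w_\psi=|\lambda_\psi|/F$ on $\cB$ and $w_\psi=0$ elsewhere. This is a multiplicative function with values in $[0,1]$. By (A1),
\[
 \sum_{p\le X}\frac{w_\psi(p)}p=\frac{\kappa_\psi}{\phi}\log\log X+O(1),\qquad
 \kappa_\psi=\frac1{h^-}\sum_{g\in G}\Bigl|\frac1\phi\sum_{\sigma\in\Gamma}\psi(\sigma g)\Bigr| .
\]
Since $\psi(\sigma g)\ne\psi(g)$ for some $\sigma$ and $g$, we have $\kappa_\psi<1$. Choose $\eta>0$ with $2\eta\le(1-\kappa_\psi)/\phi$ for all these $\psi$. Then (A2) and (\ref{B}) give $\sum_{m\le X}w_\psi(m)\ll\cB(X)(\log X)^{-2\eta}$. So $w_\psi(m)>(\log X)^{-\eta}$ holds for only $O(\cB(X)(\log X)^{-\eta})$ values $m\le X$. This establishes:

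\begin{theorem}\label{typical}
For every $n$ and every $C\in G$, the elements of $\cS_C$ are products of basic indices of genus $C+IG$, and
\[
 \cS_C(X)\sim2^{-\rho}\,\cB(X)\sim2^{-\rho}c_nX(\log X)^{1/\phi-1},
\]
with $\rho$ given by $(\ref{rho})$. Moreover, there is an $\eta>0$ such that
\[
 f_C(m)=\frac{2^\rho}{h^-}\,F(m)\bigl(1+O((\log X)^{-\eta})\bigr)
\]
for all but $O(\cB(X)(\log X)^{-\eta})$ of the $m\le X$ in $\cB$ of that genus.
\end{theorem}

\subsubsection*{The exceptional numbers}

Call $m\in\cB$ \emph{exceptional} for $C$ if $\chi(m)=C+IG$ but $m\notin\cS_C$. Let $\mathcal E_C(X)$ count the exceptional numbers up to $X$. Say that a submodule $M\subseteq G$ \emph{obstructs} $C$ if
\[
 \Gamma C+IM\ne C+IG ,
\]
where $\Gamma C$ is the orbit of $C$. We shall use two observations.

\begin{itemize}
\item[(O1)] Suppose that a non-empty subset of $C+IG$ omits $C$ and is stable under $\Gamma$ and under translation by $IM$. Then it is disjoint from $\Gamma C+IM$, so $M$ obstructs $C$.
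\item[(O2)] The sum of $h^-$ copies of an orbit $\Gamma g$ is a coset of $Ig$. Indeed, $\Gamma g-g$ contains 0 and generates the group $Ig$. Its iterated sumsets increase strictly until they equal that group.
\end{itemize}

Taking $M=0$ in (O1), we see that there are no exceptional numbers if $C+IG=\Gamma C$. Assume from now on that $C+IG\ne\Gamma C$. Then the zero module obstructs $C$, while $G$ does not. Define
\begin{equation}\label{q}
 q=\min\{[G:M]\mid M\text{ obstructs }C\}\ \ge2 .
\end{equation}
Call a sequence $g_1,\dots,g_l$ in $G$ \emph{deficient} for $M$ if $\Gamma g_1+\dots+\Gamma g_l+IM$ lies in $C+IG$ and omits $C$. Each obstructing $M$ has such a sequence, namely a single element of $C+IG$ outside $\Gamma C+IM$. Define
\begin{equation}\label{k}
 k=\begin{array}[t]{l}\text{the largest number of terms outside $M$ in a sequence deficient for $M$,}\\
 \text{as $M$ runs through the obstructing submodules of index $q$.}\end{array}
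\end{equation}
This number is finite. For if an orbit $\Gamma g$ outside $M$ occurred $h^-$ times, then (O2) and (O1) would show that the larger module $M+\ZZ[\Gamma]g$ obstructs $C$.

Put $\delta=1/(q\phi)$ and $T(X)=X(\log X)^{\delta-1}(\log\log X)^k$. A set of integers is \emph{negligible} if its counting function is $o(T(X))$.

We first find the shape of an exceptional $m$. Let $U$ be the union of the orbits that occur as $\cC(p)$ for at least $h^-$ primes $p\mid m_1$, and let $M$ be the submodule generated by $U$. By (O2), $\cC(m)$ is stable under translation by $IM$. By (O1), $M$ obstructs $C$, so $|U|\le|M|\le h^-/q$. At most $(h^-)^2$ primes of $m_1$ lie outside $U$. Fact~\ref{count}(a) therefore shows that the $m$ with $|U|<h^-/q$ are negligible.

For the remaining $m$, we have $U=M$, and $M$ has index $q$. Choose a class $g_p\in\cC(p^e)$ for every prime power $p^e$ exactly dividing $m$. The set $\sum_p\Gamma g_p+IM$ is contained in $\cC(m)$, so this sequence is deficient. Hence at most $k$ primes of $m_1$ lie outside $M$. By Fact~\ref{count}(a) again, we may neglect the $m$ for which there are fewer than $k$.

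Let $\Omega_1,\dots,\Omega_k$ be the orbits of these $k$ primes. Let $y\in M/IM$, regarded as a coset in $G$, be the sum of the classes of the other primes of $m_1$. By (O2),
\begin{equation}\label{shape}
 \cC(m)=\cC(m_0)+\Omega_1+\dots+\Omega_k+y .
\end{equation}

Now consider data $(M,m_0,\{\Omega_i\},y)$, where $M$ is obstructing of index $q$ and $\{\Omega_i\}$ is a multiset of $k$ orbits outside $M$. Call the data \emph{bad} if the right hand side of (\ref{shape}) lies in $C+IG$ and omits $C$. We have just seen that, up to a negligible set, every exceptional number has bad data. Conversely, for any $m$ with given data, $\cC(m)$ is contained in the right hand side of (\ref{shape}). So every number with bad data is exceptional.

Given $M$, a number determines the rest of its data. If it has data for two different modules $M$ and $M'$, then at most $2k$ primes of $m_1$ lie outside $M\cap M'$, so such numbers are negligible.

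By Fact~\ref{count}(b), each choice of bad data contributes asymptotically a positive multiple of $T(X)$. There are finitely many choices for each $m_0$. By Fact~\ref{count}(a), the contribution of a given $m_0\le X^{1/2}$ is $O(T(X)/m_0)$, uniformly in $m_0$. All larger $m_0$ together contribute at most $X\sum_{m_0>X^{1/2}}1/m_0=O(X^{7/8})$. Dominated convergence now shows that $\mathcal E_C(X)/T(X)$ has a finite limit. The limit is positive, because a sequence attaining the maximum in (\ref{k}) provides bad data with $m_0=1$. We summarize:

\begin{theorem}\label{exceptions}
Let $n$ be arbitrary and $C\in G$. If $C+IG$ is a single Galois orbit, then $\cS_C$ consists of all products of basic indices of genus $C+IG$. Otherwise, with $q$ and $k$ as in $(\ref{q})$ and $(\ref{k})$, there is a constant $c>0$ such that
\[
 \mathcal E_C(X)\sim c\,X(\log X)^{1/(q\phi)-1}(\log\log X)^k .
\]
\end{theorem}

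\subsubsection*{How far the class number one description extends}

\begin{coro}\label{range}
The following statements hold for coincidence rotations.

{\rm(a)} Every product of basic indices is an index if and only if $n$ is one of the $29$ values of class number one.

{\rm(b)} Every product of basic indices of genus $0$ is an index if and only if $n$ is one of these values or $n\in\{39,56\}$. In these cases $f_0(m)=F(m)$ whenever $\chi(m)=0$.

{\rm(c)} Almost all products of basic indices are indices if and only if $\rho(n)=0$. This holds for every prime power, and fails for every $n$ with four or more prime divisors.
\end{coro}

If $G\ne0$, then (A1) supplies a regular prime with $0\notin\cC(p)$. So the property in (a) is equivalent to $h^-=1$, which holds for exactly the 29 values \cite{MM}.

By Theorem~\ref{exceptions}, the property in (b) is equivalent to $IG=0$, that is, to $h^-=2^\rho$. In that case $\cC(m)$ is a single class, which gives the formula for $f_0$. Horie \cite{Hor} proved that $h^-$ is a power of 2 greater than 1 only for the six values below. The relative class numbers are tabulated in \cite{W}, and the last row is computed from (\ref{rho}).
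\[
\begin{array}{c|cccccc}
 n&29&39&56&65&68&120\\\hline
 h^-&8&2&2&64&8&4\\
 \rho&0&1&1&0&1&1
\end{array}
\]
This proves (b). Part (c) follows from Theorem~\ref{typical} and the remarks after Fact~\ref{genus}.

\section{Examples}

If $\rho=0$, then $IG=G$. By Nakayama's lemma, some element of $I$ acts as the identity on $G$, so $IM=M$ for every submodule $M$. For rotations, $q$ is then the least order of a simple quotient of $G$. Also, $k$ is the greatest number of non-zero orbits in such a quotient whose sum omits 0, repetitions being allowed. The seven fields tabulated in \cite[Sec.~6]{PBR} give the following values.
\[
\begin{array}{c|ccccccc}
 n&23&39&52&56&72&29&31\\\hline
 G&C_3&C_2&C_3&C_2&C_3&C_2^3&C_9\\
 \lim\cS_0(X)/\cB(X)&1&1/2&1&1/2&1&1&1\\
 (q,k)&(3,1)&-&(3,1)&-&(3,1)&(8,1)&(3,1)
\end{array}
\]
A dash means that there are no exceptional numbers.

\subsection*{$n=23$, the 46-fold modules}

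There are $\sim c_{23}X(\log X)^{-21/22}$ rotation indices up to $X$. The products of basic indices that are not rotation indices number $\sim cX(\log X)^{-65/66}\log\log X$.

If (\ref{gen}) is expanded in characters, a conjugate pair of non-principal primes of norm $P$ contributes, for each non-trivial character, the factor
\[
 \sum_{j\in\ZZ}e^{2\pi ij/3}x^{|j|}=\frac{1-x^2}{1+x+x^2},\qquad x=P^{-s}.
\]
The expression $(1-2x)/(1-x)$ printed in \cite{PBR} agrees with this only up to $x^2$. The numerical coefficients listed there are unaffected.

\subsection*{$n=29$, the 58-fold modules}

A simple $\FF_2[\Gamma]$-module is either trivial or of order 8, with $\Gamma$ transitive on its non-zero elements. Since $\rho=0$, the group $G$ has no trivial quotient and is of the second kind. This gives $(q,k)=(8,1)$. The square of a prime ideal above 59 is primitive and principal, so $59^2=3481$ is a rotation index. It is smaller than the minimum 4931 listed in \cite{PBR}.

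Whenever $2G=0$, replacing a prime ideal by its conjugate changes neither norm nor class. Any product of primitive ideals can be made primitive by such replacements. So, in contrast to $n=23$, the rotation indices form a semigroup for $n=29$, 39 and 56.

\subsection*{$n=39$ and $n=56$}

Here Corollary~\ref{range}(b) applies. The subfields $\QQ(\sqrt{-39})$ and $\QQ(\sqrt{-14})$ have cyclic class groups of order 4. Their Hilbert class fields are non-Abelian over $\QQ$, and thus generate the Hilbert class field of $K$, which is quadratic over $K$. A regular prime is therefore a rotation index precisely when it is represented by $x^2+xy+10y^2$ (for $n=39$) or by $x^2+14y^2$ (for $n=56$). For $n=39$, this excludes 79 and admits 157.

\subsection*{$n=1155$, a case with four prime divisors}

The field has degree 480. Labelling the six generators by pairs of primes, the relations (\ref{rel}) read
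\[
 e_{3,5}+e_{3,7}=e_{3,5}+e_{5,7}=e_{5,7}+e_{7,11}=e_{3,11}=0 .
\]
They are independent, so $\rho=2$. Asymptotically, a quarter of the products of basic indices are rotation indices. The same proportion holds for the reflection indices of each module.

\section{Application to multiple coincidences}

A multiple CSM is a finite intersection $\fc\cap\gamma_1\fc\cap\dots\cap\gamma_l\fc$ with coincidence rotations $\gamma_i$. By Section~3, these are the modules $\fc\fb$ with $\fb=\lcm(\fa_1,\dots,\fa_l)$, where the $\fa_i$ are primitive of class 0. We call such ideals $\fa_i$ \emph{simple}. Let $\mu(n)$ be the least number of rotations that suffices for every multiple CSM.

The ideal $\fb$ is always \emph{split}, meaning that it has no prime factor with $\fp=\bar\fp$. Split ideals are counted by
\[
 \Psi(s)=\prod_{\fp\ne\bar\fp}\bigl(1-\N(\fp)^{-s}\bigr)^{-1}.
\]
This differs from $\zeta_K(s)$ by an Euler product that converges absolutely for $\mathrm{Re}(s)>1/2$. So there are $\sim X\,\mathrm{res}_{s=1}\Psi(s)$ split ideals of norm at most $X$. For class number one, all of them occur, two rotations suffice, and no new indices appear; see \cite{BG}.

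\subsubsection*{Two rotations usually suffice}

Call an ideal $\fb$ \emph{rich} if every class of $G$ contains two primes $\fp$ with $\fp\mid\fb$ and $\bar\fp\nmid\fb$. A rich split ideal can be written as $\fb_1\fb_2$, with $\fb_1,\fb_2$ coprime and primitive, so that each factor contains one of these special primes from every class. Choose special primes $\fq_1\mid\fb_1$ and $\fq_2\mid\fb_2$ with $[\fq_1]=-[\fb_2]$ and $[\fq_2]=-[\fb_1]$. Then $\fb_1\fq_2$ and $\fb_2\fq_1$ are simple, and their least common multiple is $\fb$.

Almost all ideals are rich. To see this, take finitely many pairwise non-conjugate primes $\fp\neq\bar\fp$ in one class. The events ``$\fp\mid\fb$ and $\bar\fp\nmid\fb$'' are independent with respect to natural density, and have densities $\N(\fp)^{-1}(1-\N(\fp)^{-1})$. By (A1), the sum of these densities can be made arbitrarily large. Hence the ideals for which fewer than two such events occur have density zero.

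Similarly, $m\in\cB$ is the norm of a rich split ideal if every orbit occurs for at least $2h^-$ primes of $m_1$. By Fact~\ref{count}(a), applied to the complement of each orbit, this holds for almost all $m\in\cB$.

\subsubsection*{How many rotations can be needed?}

Let $\fb$ be a least common multiple of simple ideals. Divide the prime powers exactly dividing $\fb$ into two families, each with primitive product. In each family, select a maximal subfamily whose classes add up to 0. The rest has no non-empty subfamily with sum 0, so it has fewer than $h^-$ members. Each of these divides a simple divisor of $\fb$. This shows that $\mu(n)\le2h^-$. The ideal $\fp\bar\fp$, with $\fp\ne\bar\fp$ of class 0, shows that $\mu(n)\geq2$.

In the following constructions, prime ideals with different subscripts lie over different regular primes. By (A1), their classes can be prescribed freely.

Suppose that $G$ contains $g\ne0$, and take $\fp_1,\fp_2,\fp_3$ of class $g$. If $2g\ne0$, let
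\[
 \fb=\fp_1\bar\fp_1\fp_2\bar\fp_2\fp_3=\lcm(\fp_1\bar\fp_2,\ \bar\fp_1\fp_2,\ \bar\fp_1\fp_3).
\]
If $\fb$ were the least common multiple of two simple ideals, their product would be $\fb$ or $\fb\fp_3$. These have the non-zero classes $g$ and $2g$, which is impossible. If $2g=0$, let $\fb=\prod_{i=1}^3\fp_i\bar\fp_i$, the least common multiple of the simple ideals $\fp_i\bar\fp_j$ with $i\ne j$. Each of two simple ideals with least common multiple $\fb$ would contain one prime from each pair, and so have class $3g\ne0$. In both cases $\mu(n)\ge3$.

Finally, fix $d\ge2$. If $G$ has an element $g$ of order greater than $d$, take $\fp_1,\dots,\fp_d$ of class $g$ and $\fp_0$ of class $-g$. The only non-trivial simple divisors of their product are the $\fp_0\fp_i$, so $\mu(n)\ge d$.

If there is no such element and $h^-$ is large enough, $G$ contains $(\ZZ/\ell\ZZ)^{2^d}$ for some prime $\ell$. Let $Y=\{0,1\}^d\setminus\{0\}$, and let $W\subseteq\FF_\ell^Y$ be spanned by the $d$ coordinate functions. Embed $\FF_\ell^Y/W$ in $G$. For $x\in Y$, let $\fp_x$ have the class of the indicator function of $\{x\}$. The simple divisors of $\fb=\prod_x\fp_x$ then correspond to the $\{0,1\}$-valued functions in $W$.

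The coordinate functions show that $\fb$ is the least common multiple of $d$ simple ideals. Fewer will not do, because any $d-1$ such functions have a common zero in $Y$. For $\ell=2$, this is linear algebra. For odd $\ell$, the only non-zero $\{0,1\}$-valued functions in $W$ are the coordinate functions themselves. So again $\mu(n)\ge d$.

Since $h^-\to\infty$ as $n\to\infty$ \cite[Thm.~4.20]{W}, we have obtained:

\begin{theorem}\label{multiple}
For every $n$-module, the number of multiple CSMs of index at most $X$ is asymptotic to $X\,\mathrm{res}_{s=1}\Psi(s)$, and almost all of them arise from two rotations. Almost every product of basic indices is the index of such a double coincidence. So, asymptotically, there are $2^{\rho}$ times as many multiple indices as rotation indices.

Furthermore, $2\le\mu(n)\le2h^-$. One has $\mu(n)=2$ if and only if the class number is one, and $\mu(n)\to\infty$ as $n\to\infty$.
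\end{theorem}

\section{Concluding remarks}

The class number enters the planar coincidence problem through the Galois module $G$. Its quotient $G/IG$ imposes parity conditions that remove a fixed proportion of the candidate indices, and its order can be read off from $n$. The submodule $IG$ removes only a thin set, whose size is given by Theorem~\ref{exceptions}.

Some questions are left open. We have not classified the $n$ for which the rotation indices form a semigroup, and we have only bounds for $\mu(n)$. Our asymptotic formulas are for fixed $n$ and say nothing about the smallest indices. These are governed by heights: a rotation of index $m$ has logarithmic Weil height $(\log m)/\phi$, so Okazaki's recent result \cite{Oka} gives $m\ge7^{\phi/12}$ whenever $m>1$.

\section*{Appendix: proofs}

{\bf Fact 1}\quad Let $\mathcal K$ be the group of non-zero rationals that are local norms from $K$ at every place, modulo the global norms. We first show that the ideal norm induces an isomorphism $H/IH\simeq\mathcal K$.

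Let $\fa$ be coprime to $n$. Then $\N(\fa)$ is positive, and it is a local norm at every unramified prime. At a prime $p\mid n$ it is a unit, so its local Artin symbol lies in the inertia group of $p$. The product of all local symbols is 1, and $\Gamma$ is the direct product of its inertia groups. Hence each symbol is trivial, and $\N(\fa)$ is a local norm everywhere.

Every ideal class contains such an ideal, and norms of elements of $K^\times$ are positive. We thus obtain a homomorphism $H\to\mathcal K$. It is onto, since a rational number that is a local norm everywhere is positive and is the norm of a fractional ideal. Its kernel consists of the classes that contain a fractional ideal of norm 1, and these form $IH$.

A theorem of Tate \cite[\S11.4]{Tate}, in its dual form, identifies $\mathcal K$ with the cokernel of $\bigoplus_vH_2(D_v,\ZZ)\to H_2(\Gamma,\ZZ)$, where the $D_v$ are the decomposition groups. For Abelian groups, $H_2(\,\cdot\,,\ZZ)$ is the exterior square, which vanishes for cyclic groups. So only the primes $p\mid n$ contribute. The image of $D_p$ in $V$ is $V_p$, and reduction modulo 2 gives
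\[
 \mathcal K/\mathcal K^2\simeq\Lambda^2V\Big/\sum_{p\mid n}\Lambda^2V_p .
\]

The norm map from $H$ to the class group of $L$ is onto, because $K/L$ ramifies at infinity \cite[Thm.~10.1]{W}. Hence $H^+=(1+J)H$, where $J$ is complex conjugation. As $1+J\equiv2$ modulo $I$, we find $G/IG=H/(IH+2H)\simeq\mathcal K/\mathcal K^2$.

\medskip
{\bf Fact 2}\quad For (a), take $X$ large and put $z=1/\log\log X$. Define a multiplicative function by $w(p^e)=0$ if $p^e\notin\cB$, by $w(p)=z$ if $p$ is regular and outside $U$, and by $w(p^e)=1$ in all other cases. By (A1),
\[
 \sum_{p\le X}\frac{w(p)}p\le(\alpha+z)\log\log X+O(1).
\]
So (A2) gives $\sum_{m\le X}w(m)\ll X(\log X)^{\alpha-1}$. Each number to be counted has $w(m)\ge z^j$, and (a) follows.

For (b), first let $j=0$. For each character $\psi$ of $M/IM$, apply (A3) to the multiplicative function that is supported on the squarefree products of regular primes in $M$ not dividing $m_0$, and takes the value $\psi(\text{class of }p)$ at such a prime. By (A1), the mean value at primes is $\alpha>0$ for the trivial character and 0 for the others. Orthogonality shows that the required count is $R(X)\sim c'X(\log X)^{\alpha-1}$, with $c'>0$.

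For $j\ge1$, the count is $\sum_PR(X/P)$, where $P$ runs through the products of $j$ distinct regular primes that have the given orbits and do not divide $m_0$. Fix $0<\varepsilon<1$. By (A1),
\[
 \sum_{P\le X^\varepsilon}\frac1P\sim c''(\log\log X)^j ,
\]
with $c''>0$ independent of $\varepsilon$. For these $P$, the quantity $\log(X/P)$ lies between $(1-\varepsilon)\log X$ and $\log X$.

If $P>X^\varepsilon$, the integer being counted is $pm'$, where $p>X^{\varepsilon/j}$ is a prime outside $M$, and $m'$ is a squarefree product of regular primes of which $j-1$ lie outside $M$. By Chebyshev's bound and (A1), the number of such integers is
\[
 \ll_\varepsilon\frac X{\log X}\sum_{m'\le X}\frac1{m'}
 \ll X(\log X)^{\alpha-1}(\log\log X)^{j-1}.
\]
Letting first $X\to\infty$ and then $\varepsilon\to0$ proves (b), with $c=c'c''$.

\end{document}
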